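# Optimal Regret Exponents for Bidding and Contextual Bandits with Lipschitz Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bidder in repeated non-truthful auctions often learns only whether she won and what she paid. With this feedback, her regret against the best Lipschitz function from values to bids is known to lie between $T^{2/3}$ and $T^{3/4}$. More generally, consider contextual bandits with $d$-dimensional contexts, $q$-dimensional actions and Lipschitz policies. It has been open since 2017 whether the exponent $\frac{d+q+1}{d+q+2}$ of uniform discretization is optimal.

We determine the optimal exponent, and it depends on the adversary. Against an oblivious adversary it is $\frac{k+1}{k+2}$ with $k=\max\{d,q\}$, and a polynomial-time algorithm attains it. Against an adaptive adversary, uniform discretization is optimal. For a quasi-linear bidder in first-price auctions, the two rates are $T^{2/3+o(1)}$ and $\tilde\Theta(T^{3/4})$.

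We also show that the $o(1)$ hides more than logarithms. Even with i.i.d. inputs, every algorithm for first-price auctions with budget and ROI constraints has regret at least $T^{2/3}e^{(\log\log T)^{3/2}}$ on some instance. This gives a negative answer to the question of Aggarwal, Fikioris and Zhao on whether $\tilde O(T^{2/3})$ is achievable.

## 1 Introduction

In a non-truthful auction the right bid depends on the competition, and the competition can depend on the bidder's value. Aggarwal, Fikioris and Zhao [AFZ25] therefore measure an autobidder against the best Lipschitz function from values to bids. When the highest competing bid is revealed after each round, they obtain $\tilde O(\sqrt T)$ regret under budget and ROI constraints. With bandit feedback they prove an $\Omega(T^{2/3})$ lower bound and an $\tilde O(T^{3/4})$ upper bound, and they ask whether $\tilde O(T^{2/3})$ is possible.

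Behind this gap is a general problem of Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz [CGGG17]. An oblivious adversary picks contexts and Lipschitz rewards, and a learner with bandit feedback competes with Lipschitz policies. Running a separate bandit algorithm in each small cube of contexts gives regret $\tilde O(T^{(d+q+1)/(d+q+2)})$. This approach ignores the fact that a Lipschitz policy takes nearby actions in nearby cubes. Chaining exploits that fact under richer feedback, but [CGGG17] have neither an improvement nor a matching lower bound for bandit feedback. Their rate is still listed as the best known in [EG26].

**Our results and techniques.** Our main result replaces the sum of the two dimensions by their maximum.

**Theorem 1.1** (Informal version of Theorems 3.1 and 4.1). *Let $k=\max\{d,q\}$. Against an oblivious adversary, the minimax regret is $T^{(k+1)/(k+2)+o(1)}$, and it is attained in polynomial time.*

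In particular, a quasi-linear bidder can guarantee regret $T^{2/3+o(1)}$ on every sequence of values and competing bids, in any mixture of first and second price auctions. The sequence must not react to her bids, and this condition is necessary.

**Theorem 1.2** (Informal version of Theorem 4.2). *Against an adaptive adversary, the minimax regret is $\tilde\Theta(T^{(d+q+1)/(d+q+2)})$. In first-price auctions it is $\tilde\Theta(T^{3/4})$.*

So the two adversaries are polynomially separated, already for ordinary expected regret. Our last result concerns the stochastic model of [AFZ25].

**Theorem 1.3** (Informal version of Theorem 5.1). *In first-price auctions with i.i.d. inputs and budget and ROI constraints, no algorithm with bandit feedback has regret $\tilde O(T^{2/3})$. This holds for value and for quasi-linear utility maximization.*

Two things remain unresolved here. Our algorithm does not enforce a budget. Also, for $d=q=1$, the factor multiplying $T^{2/3}$ is only located between $e^{(\log\log T)^{3/2}}$ and $e^{O(\log^{2/3}T)}$.

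**Main Technical Challenges.** We describe them for $d=q=1$.

*Finding a path among decoys.* At accuracy $\Delta$, contexts and actions form a $\frac1\Delta\times\frac1\Delta$ grid. Testing a cell takes $\Delta^{-2}$ rounds, so testing all cells leads to $T^{3/4}$. A Lipschitz policy is a path in the grid. A few random tests per column hit the path, and near a hit only a narrow window needs searching.

However, most promising cells may be decoys that lie on no long path, or that soon stop being good. We make no attempt to recognize them. Each test is a two-armed bandit algorithm that plays a cell against the current strategy, so a cell that looks good has already earned extra reward. The search widens only where these earnings pay for it.

*Adversarial timing.* The adversary decides when each part of the path is good, while the search must visit the parts in a particular order. We show that every sequence with large regret contains a suitably ordered substructure, which we call a witness.

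*From a small gain to low regret.* One search recovers only a $T^{-o(1)}$ fraction of the regret, so we stack $T^{o(1)}$ of them. Each layer learns from its own random sample of rounds. The layers below it then look like part of the oblivious input.

*Lower bounds.* An adaptive adversary can switch off each cell just before the learner identifies it. With i.i.d. inputs we instead hide the path among decoy paths of all lengths, and show that following it takes more than polylogarithmically many sequential steps.

### 1.1 Related work

**Bidding with bandit feedback:** The $T^{2/3}$ barrier goes back to [KL03], and our auction instances adapt the flat-utility distributions of [KL03, AFZ25]. Cross-learning [BGMMS19] gives $\tilde O(T^{2/3})$ without constraints when competing bids are independent of values. For independent inputs and an ROI constraint, [DLTZ25] obtain $\tilde O(T^{3/4})$. For adversarial inputs with full feedback, [HZFOW20] obtain $\tilde O(\sqrt T)$ against Lipschitz functions.

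**Nonparametric contextual bandits:** The discretization bound is due to [HM07, Sli14]; see [KLSZ20] for general policy classes. The lower bound of [Sli14] does not restrict the comparator to be Lipschitz, so it does not apply here, as [CGGG17] point out. Without contexts the exponent is $\frac{q+1}{q+2}$ [KSU08]. Eldowa and Gaillard [EG26] improve the rates using two reward evaluations per round. In realizable multiclass learning, [HMMS26] exploit policy structure by shrinking lists of labels. There each context has one correct label, so decoys do not arise.

**Sources of our techniques:** Stacking weak online learners comes from online boosting [BHKL15]. Layers that rely on obliviousness also appear in memory-bounded learning [PZ23]. Our two-stage recursion, and the recursion in our i.i.d. lower bound, are modeled on long-range first-passage percolation at its critical exponent [HF14, CD16]. Adversaries that react to a learner's exploration are used in [MZ21].

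## 2 Preliminaries

In round $t\in[T]$ the learner sees a context $x_t\in[0,1]^d$, picks an action $b_t\in[0,1]^q$, and observes $r_t(b_t)\in[0,1]$. Distances are in the sup norm. We assume only a one-sided Lipschitz condition:
$$r_t(b')\ge r_t(b)-\|b'-b\|\qquad\text{whenever } b'\ge b \text{ coordinatewise.}\tag{1}$$

**Benchmark.** Let $\mathcal F_L$ be the set of $L$-Lipschitz maps from contexts to actions, where $L\ge1$. The regret is
$$\sup_{f\in\mathcal F_L}\mathbb E\sum_{t=1}^T\big(r_t(f(x_t))-r_t(b_t)\big).$$
An *oblivious* adversary fixes all pairs $(x_t,r_t)$ in advance. An *adaptive* adversary may choose them using earlier actions. Hidden constants depend only on $d$ and $q$, and we assume throughout that $T$ is sufficiently large.

**Auctions.** The context is the value $v_t$. A bid $b$ wins if it is at least the highest competing bid $c_t$. The price $p(b,c_t)$ is a fixed convex combination of $b$ and $c_t$. The primal problem of [AFZ25] has reward
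$$\mathbb 1[b\ge c_t]\big(\chi_tv_t-\psi_tp(b,c_t)\big),$$
with weights known before bidding, which we normalize to $[0,1]$.

Following their use of safe bids, we submit $\min\{b,\chi_tv_t/\psi_t\}$ in place of $b$, with no cap if $\psi_t=0$. This never lowers the reward and makes it nonnegative. Then (1) holds: raising a winning bid costs at most the increment, and raising a losing bid cannot hurt. The choice $\chi_t=\psi_t=1$ gives quasi-linear utility, and the bidder never pays more than her value.

**Tools.** We use the following result, which is Theorem 5.3 of [AFZ25] with two actions. It is a variant of Exp3-SIX [Neu15].

**Fact 2.1.** *There is a polynomial-time two-armed bandit algorithm for $M$ rounds with the following guarantee. Against any adaptive adversary with rewards in $[0,1]$, with probability at least $1-\eta$, its regret on every interval of rounds is $O(\sqrt M\log(M/\eta))$.*

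We write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\mathrm{TV}\le H$ and $H^2\le\mathrm{KL}$.

## 3 Algorithm for oblivious adversaries

**Theorem 3.1.** *Let $k=\max\{d,q\}$. There is a polynomial-time algorithm whose regret on every fixed sequence satisfying (1) is at most*
$$L^{\frac{k}{k+2}}\,T^{\frac{k+1}{k+2}}\,e^{O(\log^{2/3}T)}.$$

By adding dummy coordinates we may assume $d=q=k$. We call a quantity *mild* if it is at most $e^{O(\log^{2/3}T)}$. The proofs for this section are in Appendix A.

### 3.1 Overview of the Algorithm Design

The building block is an algorithm that is shown an *advice* action $\bar b_t$ in every round and tries to do slightly better. Its *gain*, and the *advantage* of a policy $f$, are
$$\mathrm{Gain}=\sum_t\big(r_t(b_t)-r_t(\bar b_t)\big),\qquad \mathrm{Adv}(f)=\sum_t\big(r_t(f(x_t))-r_t(\bar b_t)\big).$$

**Lemma 3.2.** *There are $\varepsilon\in(0,1)$ and $\Gamma\ge\log^2T$, with $1/\varepsilon$ and $\Gamma$ mild, such that the following holds. Let $\Delta\in[1/T,1]$ and $\Gamma L^k\Delta^{-k-2}\le N\le2T$. There is a polynomial-time algorithm $\mathsf{Improve}(\Delta,N)$ that, on every fixed sequence of at most $N$ contexts, rewards and advice actions, satisfies*
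$$\mathbb E[\mathrm{Gain}]\ge\varepsilon\,\mathrm{Adv}(f)-\varepsilon\Delta N\qquad\text{for all } f\in\mathcal F_L.$$

Section 3.2 derives the theorem from this lemma. Sections 3.3 and 3.4 construct $\mathsf{Improve}$.

### 3.2 Reduction from Regret to Weak Improvement

Let
$$\Delta_j=(1-\varepsilon/2)^j,\qquad N_j=\lceil\Gamma L^k(8/\Delta_j)^{k+2}\rceil,\qquad\pi_j=N_j/(2T).$$
Let $J\ge0$ be the largest index with $\pi_1+\dots+\pi_J\le1$. Layer $j\in[J]$ is a copy of $\mathsf{Improve}(\Delta_j/8,N_j)$.

**Algorithm 1.** In round $t$:

1. Set $b^0_t=0$. For $j=1,\dots,J$, let $b^j_t$ be the action layer $j$ would play, using fresh coins, if its next round had context $x_t$ and advice $b^{j-1}_t$.
2. Independently, choose layer $j$ as the *owner* of the round with probability $\pi_j$. Play $b^j_t$ and update only that layer.
3. With the remaining probability, play $b^J_t$ and update nothing.

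A layer that has already owned $N_j$ rounds repeats its advice. Inaccurate layers own few rounds, so they contribute little regret.

### 3.3 Cells and Tests

Fix $\Delta$ and $N$. For a large constant $C$, set
$$\ell=\lceil C\log T\rceil,\quad D=\lceil\log^{1/3}T\rceil,\quad B=\lceil(128L/\Delta)^{1/D}\rceil,\quad w=B^k,\quad n=w^D,\quad M=\lceil N/n\rceil.$$
The quantities $w$, $\ell^D$, $4^{D^2}$ and $n(\Delta/L)^k$ are mild, uniformly in $\Delta$, $N$ and $L$.

*A tree of rounds.* For $i=0,\dots,D$, partition the contexts into level-$i$ cubes of side $B^{i-D}$. Each level-$i$ cube has at most one open level-$i$ node, and nodes are opened on demand.

- A round joins the open level-0 node, or *leaf*, of the cube containing its context. A leaf closes after $M$ rounds.
- A new level-$i$ node with $i<D$ becomes a child of the open level-$(i+1)$ node of the enclosing cube. That node closes after $w$ children.

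At most $N/M+n\le2n$ leaves are opened. By induction, at most $(i+2)n/w^i$ nodes are opened at level $i$. We pad the result to $D+2$ complete $w$-ary trees of depth $D$, so that we can refer to leaves before they open. The structure depends only on the contexts.

*A random guess.* Let $\Gamma_0=16\ell(D+2)(2\ell)^D4^{D^2}$. A *guess* consists of one of the trees, a power of two $h\in(\Delta/32,1]$, and powers of two $\kappa_1,\dots,\kappa_D\in[1,w]$. Writing $m_i=\kappa_1\cdots\kappa_i$ and $m_0=1$, we require
$$m_D\ge\frac{\Delta n}{h\Gamma_0}.\tag{2}$$
There are at most $(D+2)\ell^{D+1}$ guesses. The algorithm picks one uniformly and follows the advice outside the chosen tree.

A *row* $a\in\{0,\dots,4/h\}^k$ stands for the action $ha/4$. A *cell* is a pair of a leaf and a row. The *window* $\mathcal N_i(a)$ is the set of rows within distance $\lceil B^i\Delta/h\rceil$ of $a$. Note that $\mathcal N_D(0)$ contains all rows. Since $m_i\ge m_Dw^{i-D}$ and $\Delta/h<32$, inequality (2) gives
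$$|\mathcal N_i(a)|=O(\max\{1,w^i\Delta/h\})=O(\Gamma_0m_i).\tag{3}$$

For a large integer constant $C'$, define
$$K_0=C'\ell\Gamma_0w,\quad K=2D4^DwK_0,\quad\Lambda=8^DK+1,\quad G=\frac{hM}{4^{D+1}},\quad\mathrm{err}=C'\ell\sqrt M.$$
Here $K$ and $\Lambda$ are mild. A sufficiently large mild $\Gamma$ therefore ensures $N\ge n$ and $G\ge16\Lambda\,\mathrm{err}$.

*Tests.* A *test* on a cell $(y,a)$ runs its own copy of the algorithm of Fact 2.1. The two arms are row $a$ and the advice. The tests started so far on leaf $y$ are ranked by a priority order defined below.

In each round of $y$ we draw a uniform $j\in[\Lambda]$ and a fair coin. On heads, the round is *active* for the test of rank $j$, whose algorithm chooses the action. On tails, we play the advice as a *control* round for that test. If that test does not exist or has already succeeded, we simply play the advice.

A test's *score* is its total reward in active rounds minus its total reward in control rounds. It *succeeds* when its score first reaches $G/(4\Lambda)$, and it stays in the ranking afterwards. Its *gain* is the part of $\mathrm{Gain}$ earned in its active rounds. Time $s$ means the end of round $s$.

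**Lemma 3.3.** *With probability at least $1-T^{-4}$, all tests started by Algorithm 2 below satisfy the following, whether or not its halting rule is used.*

*(a) The gain of a test is always at least $-\mathrm{err}$. After it succeeds, its gain is at least $G/(4\Lambda)-\mathrm{err}$.*

*(b) Suppose a test on $(y,a)$ is started by time $s$ and has rank at most $\Lambda$ throughout $(s,e]$. If row $a$ beats the advice by at least $G$ in total over the rounds of $y$ in $(s,e]$, then the test succeeds by time $e$.*

### 3.4 Recursive Search for a Lipschitz Policy

Let $Q_i=2^{-i}m_i$. The successes of a call are those of all tests started inside it.

**Algorithm 2** ($\mathsf{Improve}$).

- $\mathsf{Call}(0,y,a)$ starts a test on $(y,a)$.
- $\mathsf{Call}(i,y,a)$, for $i\ge1$, starts $\mathsf{Call}(i-1,y,a)$ as its *first child*. As soon as this child has at least $Q_{i-1}$ successes, the call performs one *level-$i$ sweep*. The sweep examines every cell $(y',a')$ with $y'$ below the level-$i$ ancestor of $y$ and $a'\in\mathcal N_i(a)$. It selects each independently with probability $\min\{1,2\ell/m_{i-1}\}$, and starts $\mathsf{Call}(i-1,y',a')$ on each selected cell.
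- At time 0, an *initial sweep* starts $\mathsf{Call}(D,y,a)$ on each cell independently with probability $\min\{1,2\ell/m_D\}$.
- When the total number of successes reaches $Q_D$, the algorithm halts and follows the advice from then on.

The *priority order* is the depth-first order of the recursion. Within a call, the first child comes first, followed by the swept cells in a fixed order. Without halting, a call is never affected by calls that follow it in this order, even if they start earlier in time.

The search succeeds whenever the input contains the following structure.

**Definition 3.1** (Witness). Suppose each leaf $y$ of a set $Y$ is assigned a row $a(y)$, and $a(y')\in\mathcal N_i(a(y))$ whenever $y,y'\in Y$ share a level-$i$ ancestor.

- A *level-0 witness* at $y\in Y$ is an interval $(s,e]$ in which row $a(y)$ beats the advice by at least $G$ over the rounds of $y$.
- A *level-$i$ witness* at a level-$i$ node is an interval $(s,e]$, a time $u$, and two families of $\kappa_i$ level-$(i-1)$ witnesses. The members of each family are at distinct children of the node. The *early* family lies within $(s,u]$ and the *late* family within $(u,e]$.

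In both cases $e$ must be a round below the node. The *entries* of a level-$i$ witness are the $m_i$ distinct leaves reached by always descending into early families.

**Lemma 3.4.** *If $f\in\mathcal F_L$ has $\mathrm{Adv}(f)\ge\Delta N/2$, then some guess has a level-$D$ witness and satisfies $hMm_D\ge4\,\mathrm{Adv}(f)/\Gamma_0$.*

**Lemma 3.5.** *For every guess, with probability at least $1-T^{-3}$, the conclusions of Lemma 3.3 hold, Algorithm 2 starts at most $Kn$ tests, and it reaches $Q_D$ successes if a level-$D$ witness exists.*

## 4 Lower bounds for oblivious and adaptive adversaries

Both theorems of this section hold for $L=1$, even if every $r_t$ is 1-Lipschitz. For $d=q=1$ they also hold in first-price auctions with quasi-linear utility.

**Theorem 4.1.** *Every algorithm has regret $\Omega(T^{(k+1)/(k+2)})$ against some oblivious adversary, where $k=\max\{d,q\}$.*

**Theorem 4.2.** *Every algorithm has regret $\Omega(T^{(d+q+1)/(d+q+2)})$ against some adaptive adversary.*

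Theorem 4.1 is standard and is included for completeness. Theorem 4.2 is matched up to logarithms by running Exp3 in each cube of contexts, since that guarantee holds against adaptive adversaries. The proofs are in Appendix B.

*Grid instances.* We use contexts from a finite set of *columns* and a finite grid of actions, the *rows*. Each cell is *on* or *off*, and each action *pulls* at most one cell of the current column. The instances have two properties:

- The expected reward is at most a fixed base level, plus $\Delta$ if an on cell is pulled. Equality holds for grid actions.
- The observation depends only on the state of the pulled cell. Its laws in the two states satisfy $H^2=O(\Delta^2)$.

For Lipschitz rewards, use grids of spacing $2\Delta$ and
$$r_t(b)=\xi_t+\sum_{a\text{ on}}(\Delta-\|b-a\|)^+,$$
where the $\xi_t$ are independent with density $4\sin^2(2\pi z)$ on $[0,\frac12]$. An action pulls its nearest row. The square root of the density is Lipschitz on $\mathbb R$, which gives the Hellinger bound.

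For auctions, let $\Delta\le1/32$. Use values $v\in[\frac34,1]$ and bids $\beta_a=\frac14+4\Delta a\le\frac38$. Given $v$, the competing bid is supported on $0$, $1$ and the $\beta_a$, with distribution function
$$F(0)=\frac1{4v},\qquad F(\beta_a)=\frac{1/4+\Delta\,\mathbb 1[(v,a)\text{ is on}]}{v-\beta_a}.\tag{4}$$
This is nondecreasing because $(1+4\Delta)(v-\beta_a-4\Delta)\le v-\beta_a$. A bid in $[\frac14,1)$ pulls the highest row not above it. The base level of the surplus (value minus payment) is $\frac14$.

Since $F(\beta_a)\in[\frac13,\frac34]$, one pull has likelihood ratio in $[\frac12,2]$ between the two states. Its KL divergence in either direction is at most $C_0\Delta^2$, for a constant $C_0\ge1$.

## 5 Lower bound under budget and ROI constraints

We now use the model of [AFZ25]. The pairs $(v_t,c_t)$ are i.i.d. and the auction is first-price. Winning with bid $b$ yields utility $v_t-\nu b$, for a fixed $\nu\in[0,1]$. The benchmark is $T$ times the best expected utility of a mixture of 1-Lipschitz functions whose expected payment is at most $\rho$ and at most its expected value won.

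**Theorem 5.1.** *Let $\rho=1/16$. For every algorithm with bandit feedback and expected total payment at most $\rho T$, there is a distribution on which its expected regret is at least*
$$T^{2/3}e^{(\log\log T)^{3/2}}.$$
*The algorithm may ignore the ROI constraint. For $\nu=1$ it may also ignore the budget.*

In our instances, bidding 0 earns surplus $\frac14$, so the strict feasibility assumption of [AFZ25] holds. The case $\nu=1$ shows that the last factor in Theorem 3.1 cannot be made polylogarithmic when $k=1$.

*Parameters.* The symbols $B$, $D$ and $\Delta$ take new values here. Let $\lambda=\log\log T$. For a large constant $C_1$, set
$$D=\Big\lfloor\frac{\log T}{\lambda^{7/4}}\Big\rfloor,\qquad \bar m=\Big(\frac{Te^{-4\lambda^{3/2}}}{D^2}\Big)^{1/3},\qquad B=\lceil \bar m^{1/D}\rceil,\qquad m=B^D,$$
$$\Delta=\frac1{32Dm},\qquad A=\frac{\Delta^2T}{m},\qquad\alpha=\frac1{C_1AD}.$$
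Then $\log B=\Theta(\lambda^{7/4})$ and $\bar m\le m\le3\bar m$. Also $\log A=\Theta(\lambda^{3/2})$ and $\Delta T/5\ge T^{2/3}e^{\lambda^{3/2}}$.

*The instance.* We use (4) on an $m\times m$ grid. The column with base-$B$ digits $x_D,\dots,x_1$ has value $\frac34+4\Delta\sum_jjx_jB^{j-1}$. In each round the column is uniformly random.

A *level-$j$ box* is an aligned $B^j\times B^j$ square. For $j\ge1$ it consists of $B$ horizontal *strips*, each with $B$ child boxes. Every box is *real* or *fake*, and types are generated from the top down:

- The children of a fake box are real independently with probability $\alpha$.
- In a real box, one uniformly random strip has all its children real. The other children are real independently with probability $\alpha$.

The on cells are the real level-0 boxes.

If the whole grid is real, following the chosen strips gives an on cell in every column. This path is 1-Lipschitz. Indeed, if two columns first differ in digit $j$, their values differ by at least $4\Delta B^{j-1}$ and their rows differ by less than $B^{j-1}$.

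**Lemma 5.2.** *For every algorithm, the laws of its observations when the grid is real and when it is fake are at total variation distance $o(1)$.*

On a fake grid the algorithm rarely pulls on cells. By the lemma, the same is true on a real grid. Appendix C gives the proofs.

## References

- [AFZ25] G. Aggarwal, G. Fikioris, M. Zhao. No-regret algorithms in non-truthful auctions with budget and ROI constraints. WWW 2025. Numbering follows arXiv:2404.09832.
- [BGMMS19] S. Balseiro, N. Golrezaei, M. Mahdian, V. Mirrokni, J. Schneider. Contextual bandits with cross-learning. NeurIPS 2019.
- [BHKL15] A. Beygelzimer, E. Hazan, S. Kale, H. Luo. Online gradient boosting. NeurIPS 2015.
- [CD16] S. Chatterjee, P. S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. Comm. Pure Appl. Math., 2016.
- [CGGG17] N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. COLT 2017.
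- [DLTZ25] Y. Deng, Y. Li, W. Tang, H. Zhang. No-regret online autobidding algorithms in first-price auctions. NeurIPS 2025.
- [EG26] K. Eldowa, P. Gaillard. Contextual non-convex bandit optimization with two-point feedback. arXiv:2611.18965.
- [HF14] O. Hallatschek, D. S. Fisher. Acceleration of evolutionary spread by long-range dispersal. PNAS, 2014.
- [HM07] E. Hazan, N. Megiddo. Online learning with prior knowledge. COLT 2007.
- [HMMS26] S. Hanneke, Q. Meng, S. Moran, A. Shaeiri. PAC learning with bandit feedback: sharp sample complexity in the realizable setting. arXiv:2605.25678.
- [HZFOW20] Y. Han, Z. Zhou, A. Flores, E. Ordentlich, T. Weissman. Learning to bid optimally and efficiently in adversarial first-price auctions. Preprint, 2020.
- [KL03] R. Kleinberg, T. Leighton. The value of knowing a demand curve. FOCS 2003.
- [KLSZ20] A. Krishnamurthy, J. Langford, A. Slivkins, C. Zhang. Contextual bandits with continuous actions: smoothing, zooming, and adapting. JMLR, 2020.
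- [KSU08] R. Kleinberg, A. Slivkins, E. Upfal. Multi-armed bandits in metric spaces. STOC 2008.
- [MZ21] T. Marinov, J. Zimmert. The Pareto frontier of model selection for general contextual bandits. NeurIPS 2021.
- [Neu15] G. Neu. Explore no more: improved high-probability regret bounds for non-stochastic bandits. NeurIPS 2015.
- [PZ23] B. Peng, F. Zhang. Online prediction in sub-linear space. SODA 2023.
- [Sli14] A. Slivkins. Contextual bandits with similarity information. JMLR, 2014.

## A Deferred proofs of Section 3

**Proof of Theorem 3.1.** Fix $f\in\mathcal F_L$ and let
$$R_j=\frac1T\,\mathbb E\sum_t\big(r_t(f(x_t))-r_t(b^j_t)\big).$$
We show by induction that $R_j\le\Delta_j$. Clearly $R_0\le1$.

Condition on the owners of all rounds and on the coins of the layers below $j$. The adversary is oblivious and each layer learns only from its own rounds. Hence layer $j$ now faces a fixed sequence of contexts, rewards and advice. Lemma 3.2 applies unless the layer owns more than $N_j$ rounds, which has probability at most $e^{-N_j/6}$.

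The owner of round $t$ is independent of the proposals $b_t^0,\dots,b_t^J$. So the expected gain of layer $j$ is $\pi_jT(R_{j-1}-R_j)$, and the expected advantage of $f$ on its rounds is $\pi_jTR_{j-1}$. Therefore
$$\pi_jT(R_{j-1}-R_j)\ge\varepsilon\pi_jTR_{j-1}-\varepsilon\Delta_jN_j/8-2Te^{-N_j/6}.$$
Since $\pi_jT=N_j/2$ and $N_j\ge\log^2T$, this gives $R_j\le(1-\varepsilon)R_{j-1}+\varepsilon\Delta_j/2\le\Delta_j$.

The regret is thus at most $T\Delta_J+\sum_{j\le J}N_j\Delta_j/2$. By summing a geometric series, this is $O(T\Delta_J/\varepsilon)$. Maximality of $J$ gives $2T<\sum_{j\le J+1}N_j=O(N_{J+1}/\varepsilon)$, so
$$\Delta_J=O\big((\Gamma L^k/(\varepsilon T))^{1/(k+2)}\big).$$
This is the claimed bound. There are $O(\log T/\varepsilon)$ layers, so the running time is polynomial. ∎

**Proof of Lemma 3.3.** A score rises only in active rounds, so each round produces at most one success. Distinct sweeps of the same level are triggered by disjoint nonempty sets of successes. Even without halting, there are therefore at most $DN+1$ sweeps and $\mathrm{poly}(T)$ tests.

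Fix a test and condition on the history when it starts. Its leaf has at most $M$ rounds, and its rank in a round is determined before that round's draws. By Fact 2.1 and Azuma's inequality, the following hold with probability $1-\mathrm{poly}(T)e^{-\ell}$.

1. Its two-armed algorithm has regret at most $\mathrm{err}$ on every interval.
2. Its score and its gain always differ by at most $\mathrm{err}$.
3. Consider any interval in which it has rank at most $\Lambda$ and has not succeeded. The advantage of its row over the advice in its active rounds is within $\mathrm{err}$ of $\frac1{2\Lambda}$ times that advantage over all rounds of its leaf.

Part (a) follows from items 1 and 2. In part (b), suppose the test has not succeeded by time $e$. It gains at least $-\mathrm{err}$ up to time $s$, and at least $G/(2\Lambda)-2\,\mathrm{err}$ during $(s,e]$. Its score is then at least $G/(2\Lambda)-4\,\mathrm{err}\ge G/(4\Lambda)$, a contradiction. A union bound over the tests completes the proof. ∎

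**Proof of Lemma 3.4.** We select leaves, make their tree regular, and then build witnesses from the bottom up.

*Selecting leaves.* Let $\mathrm{Adv}_y\le M$ be the advantage of $f$ on leaf $y$. Since $nM\le2N$, the leaves with $\mathrm{Adv}_y<\Delta M/16$ contribute at most $\Delta N/4\le\mathrm{Adv}(f)/2$. Group the others by their tree and by the power of two $h$ with $hM\le\mathrm{Adv}_y<2hM$. Some group $Y$ satisfies
$$hM|Y|\ge\frac{\mathrm{Adv}(f)}{4\ell(D+2)}.$$

For $y\in Y$, let $a(y)=\lceil(4/h)\sup f\rceil$ coordinatewise, where the supremum is over the cube of $y$. On a level-$i$ cube, $f$ varies by at most $LB^{i-D}\le B^i\Delta/128$. This gives the window condition of Definition 3.1.

It also shows that the action of row $a(y)$ exceeds $f$ by between $0$ and $h/2$ on the cube of $y$. By (1), this row beats the advice on $y$ by at least $hM/2=2\cdot4^DG$.

Now scan the rounds of $y$, and close an interval whenever the row's advantage within it reaches $G$. Each interval has advantage less than $G+1\le2G$. We thus obtain $4^D$ level-0 witnesses at $y$ with disjoint intervals.

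*Making the tree regular.* For $i=1,\dots,D$ in turn, group the level-$i$ nodes by their number of surviving children, rounded down to a power of two. Keep the group that has the most surviving leaves, and trim each of its nodes to exactly that power of two, $n_i$. Each step loses a factor of at most $2\ell$, so $n_1\cdots n_D\ge|Y|/(2\ell)^D$.

*Building witnesses.* Let $P=4^{D-i+1}$ and $\kappa_i=\lceil n_i/P\rceil$. Suppose each of the $n_i$ surviving children of a level-$i$ node has $P$ witnesses with disjoint intervals. Starting at $s=0$, let $e$ be the first time at which $\kappa_i$ children have a witness inside $(s,e]$. Call $(s,e]$ a *stage*, and repeat from $e$.

We count the witnesses whose left endpoint lies in $[s,e)$. Exactly one child has a witness ending at $e$, and it accounts for one. The other $\kappa_i-1<n_i/P$ children that completed a witness account for fewer than $n_i$ in total. Every remaining child accounts for at most one. So a stage uses up at most $2n_i$ of the $n_iP$ witnesses.

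A further stage exists whenever at least $n_i$ witnesses remain, because $\kappa_i-1$ children cannot hold that many. We therefore get $P/2$ stages. Pairing consecutive stages gives $4^{D-i}$ level-$i$ witnesses with disjoint intervals.

At the root we obtain a level-$D$ witness, and $m_D\ge|Y|/((2\ell)^D4^{D^2})$. Hence
$$hMm_D\ge\frac{4\,\mathrm{Adv}(f)}{\Gamma_0}\ge\frac{\Delta nM}{\Gamma_0},$$
which also verifies (2). ∎

**Proof of Lemma 3.5.** We analyze the run without halting. The actual run agrees with it until it halts.

*Counting tests.* By (3), a sweep selects $O(\ell\Gamma_0w)$ cells per leaf in expectation. By Chernoff and union bounds, with probability at least $1-T^{-4}$ every sweep selects at most $K_0$ cells per leaf. Assume this event and that of Lemma 3.3.

A selected cell starts one test immediately, and every test arises in this way. Distinct level-$j$ sweeps are triggered by disjoint sets of at least $Q_{j-1}$ successes. Hence:

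(∗) A call, or the whole run, with $S$ successes so far has performed at most $S/Q_{j-1}$ sweeps of level $j$.

Up to halting we have $S\le m_D$. Since $m_D/m_{j-1}\le w^{D-j+1}$, the number of tests is at most
$$K_0n+\sum_{j=1}^D\frac{m_D}{Q_{j-1}}\,w^jK_0\le K_0n+D2^DwK_0n\le Kn.$$

*Loads.* Fix a level-$D$ witness. From now on, "witness" means this one or one nested in it.

Consider a position in the priority order and a witness $W$ with interval $(s,e]$. For each level-0 witness in $W$, count the tests on its leaf that precede the position and are started by time $e$. The *load* of $W$ is the sum of these counts. Loads are nondecreasing along the order. The load of $W$ is at least the total load of any family of its sub-witnesses, none of which contains another.

Let $\Lambda_i=8^{D-i}K$. A level-$i$ witness is *clear* if its load is at most $\Lambda_im_i$. An entry of $W$ is *good* if every witness on the early path from $W$ to that entry is clear. We use two facts.

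(F1) *If $W$ is clear, at least half of its entries are good.* Let $W$ have level $i$. Its early paths contain $m_i/m_j$ witnesses of level $j$, each with $m_j$ entries. By Markov's inequality, at most a fraction $8^{j-i}$ of them are not clear. Sum over $j<i$.

(F2) *Let $W$ have level $i$ and end at time $e$. A level-$i$ call with at most $m_i$ successes by time $e$ adds at most $Km_i$ to the load of $W$. For $i=D$, the same holds for the whole run.*

To see this, note that at most $2^im_j$ level-0 witnesses of $W$ lie below any one level-$j$ node. So a level-$j$ sweep adds at most $2^im_jK_0$. By (∗), all sweeps of levels $1,\dots,i$ together add at most $D4^DwK_0m_i$. The first test of the call adds at most $2^i$, and the initial sweep adds at most $2^Dm_DK_0$.

*Sweeps do not miss.* Consider a sweep that starts level-$j$ calls, and a level-$j$ witness $W$. Say that the sweep *misses* $W$ if it examines at least $m_j/2$ cells $(y,a(y))$ with $y$ an entry of $W$ that is good at that position, and selects none of them.

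Fix all randomness other than the selection coins, and reveal these coins in priority order. The whole evolution of a test depends only on earlier coins. Hence goodness at a position is determined before the coin at that position is revealed. The probability of a miss is at most
$$(1-\min\{1,2\ell/m_j\})^{m_j/2}\le e^{-\ell}.$$
There are $\mathrm{poly}(T)$ pairs of a sweep and a witness. So with probability at least $1-T^{-4}$ there are no misses, and we assume this too.

*Claim.* Let $W$ be a level-$i$ witness with interval $(s,e]$ and entry $y$. Suppose $\mathsf{Call}(i,y,a(y))$ is started by time $s$, and $y$ is good at the position where this call begins. Then the call has at least $Q_i$ successes by time $e$.

For $i=0$, at most $\Lambda_0=\Lambda-1$ tests outrank the test up to time $e$. The claim follows from Lemma 3.3(b).

Let $i\ge1$, and let $u$ be the time separating the two families of $W$. Apply the induction hypothesis to the first child and the early witness containing $y$. It shows that the level-$i$ sweep is performed by time $u$. By the window condition, this sweep examines $(y',a(y'))$ for every leaf $y'$ of $W$.

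Suppose the call has fewer than $Q_i$ successes by time $e$. By (F2), at the position where the call ends, the load of $W$ is at most $(\Lambda_i+K)m_i\le2\Lambda_im_i$. By Markov's inequality, at least $\kappa_i/2$ late witnesses are clear at that position.

By (F1), each of these has at least $m_{i-1}/2$ good entries there. These entries were also good at all earlier positions. Since the sweep does not miss, it starts a level-$(i-1)$ call at a good entry of each of these witnesses, by time $u$.

These calls are distinct. By induction, each has at least $Q_{i-1}$ successes by time $e$. The total is at least $\kappa_iQ_{i-1}/2=Q_i$, a contradiction. This proves the claim.

Finally, suppose the run never reaches $Q_D$ successes. By (F2), the level-$D$ witness is clear at every position. By (F1) and the absence of misses, the initial sweep starts a call at a good entry. The claim gives $Q_D$ successes, a contradiction. ∎

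**Proof of Lemma 3.2.** On the event of Lemma 3.5, a run with $S$ successes has
$$\mathrm{Gain}\ge\frac{SG}{4\Lambda}-Kn\,\mathrm{err}.$$
Suppose $\mathrm{Adv}(f)\ge\Delta N/2$ and the guess is the one from Lemma 3.4. Then $SG\ge Q_DG\ge\mathrm{Adv}(f)/(8^D\Gamma_0)$.

Let $1/\varepsilon$ be a mild upper bound, uniform in $\Delta$, on $4\cdot8^D\Gamma_0\Lambda(D+2)\ell^{D+1}$. Averaging over the guess gives
$$\mathbb E[\mathrm{Gain}]\ge\varepsilon\,\mathrm{Adv}(f)\,\mathbb 1[\mathrm{Adv}(f)\ge\Delta N/2]-Kn\,\mathrm{err}-2NT^{-3}.$$

We have $n\,\mathrm{err}=O(\ell\sqrt{nN})$, and $n$ is at most a mild multiple of $\Delta^2N/\Gamma$. For a large enough mild $\Gamma$, the last two terms total at most $\varepsilon\Delta N/2$. Dropping the indicator costs at most another $\varepsilon\Delta N/2$. The numbers of cells and sweeps are polynomial in $T$, and so is the running time. ∎

## B Deferred proofs of Section 4

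We use the following observation. Suppose two grid instances differ only in some set of cells, and we stop after at most $\tau$ pulls of these cells. Each such pull has conditional Hellinger affinity at least $1-O(\Delta^2)$. Hence the two transcripts have total variation distance $O(\Delta\sqrt\tau)$.

**Proof of Theorem 4.2.** Take $\Delta=cT^{-1/(d+q+2)}$ for a small constant $c$. Use $n=\Theta(\Delta^{-d})$ columns, presented cyclically, and $P=\Theta(\Delta^{-q})$ disjoint pairs of adjacent rows. Columns have the same spacing as rows.

In each column, one cell of each pair is on, chosen independently and uniformly. Let $\tau=\lceil4\lceil T/n\rceil/P\rceil$. Once a pair has been pulled $\tau$ times in a column, the adversary turns it off in that column. We have $nP\tau\le5T$. For small $c$, the total variation bound above is at most $1/50$.

Fix a column, a pair, and $j\le\tau$. The probability that the $j$-th pull of this pair occurs and hits the on cell exceeds the probability that it occurs and hits the other cell by at most $1/50$. Summing over these $nP\tau$ choices, the expected number of pulls of on cells is at most $(T+T/10)/2=0.55T$.

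For each pair $i$, let $f_i$ play in each column the cell of pair $i$ that was initially on. This policy extends to a 1-Lipschitz function, because the two rows are no farther apart than any two columns.

At most a quarter of the pairs in any column are ever turned off. So for uniformly random $i$, the policy $f_i$ plays an on cell in at least $0.75T$ rounds in expectation. Some fixed initial configuration and fixed $i$ therefore give regret at least $\Delta T/5$. ∎

**Proof of Theorem 4.1.** Use the same construction with one pair, $\tau=\lceil T/n\rceil$, $\Delta=cT^{-1/(d+2)}$, and no turning off. The learner pulls on cells at most $0.55T$ times in expectation, while a Lipschitz policy always does. This gives $\Omega(T^{(d+1)/(d+2)})$.

Next use one column and $P=\Theta(\Delta^{-q})$ rows, with $\Delta=cT^{-1/(q+2)}$ and $\tau=\lceil40T/P\rceil$. When all cells are off, some cell reaches $\tau$ pulls with probability at most $1/40$. Turning that cell on raises this probability by at most $1/50$. It is then pulled at most $\tau+T/20\le T/2$ times in expectation, which gives $\Omega(T^{(q+1)/(q+2)})$. ∎

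## C Deferred proofs of Section 5

An *experiment* on a box works as follows. In each round, one of the $m$ columns is announced uniformly at random. If it meets the box, the experimenter may pull one cell of the box in that column. She may use private randomness.

Let $\mathsf{Real}$ and $\mathsf{Fake}$ be the laws of the transcript given the type of the box, and let $\mathsf{Mix}=\alpha\,\mathsf{Real}+(1-\alpha)\,\mathsf{Fake}$.

A nonnegative function $\varphi$ on the integers, vanishing on negative arguments, is *valid at level $j$* if the following holds. For every level-$j$ box, every experiment and every $u\le T$, the transcripts up to round $u$ satisfy
$$H^2(\mathsf{Real},\mathsf{Fake})\le\frac{\Delta^2}{B^j}\sum_{s\le u}\varphi(u-s)\Pr_{\mathsf{Fake}}[\text{pull in round }s].\tag{5}$$
Thus $\varphi(a)$ bounds how much information a pull can yield within $a$ rounds.

For a box of level $j+1$, write $P_0$ for its law $\mathsf{Fake}$. Write $P_r$ for its law when it is real and strip $r$ is chosen, so that $\mathsf{Real}=\frac1B\sum_rP_r$.

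The children are independent under $P_0$ and under $P_r$. By the chain rule, $\mathrm{KL}(P_r\|P_0)$ is therefore a sum, over the children in strip $r$, of terms $\mathrm{KL}(\mathsf{Real}\|\mathsf{Mix})$. Each term refers to the experiment on one child that simulates all other children under $P_r$. Likewise, $\mathrm{KL}(P_0\|P_r)$ is a sum of terms $\mathrm{KL}(\mathsf{Mix}\|\mathsf{Real})$, with the other children simulated under $P_0$.

**Lemma C.1.** *The function equal to $C_0$ on all nonnegative integers is valid at every level.*

*Proof.* We show by induction that
$$\mathrm{KL}(\mathsf{Fake}\|\mathsf{Real})\le C_0\Delta^2B^{-j}\,\mathbb E_{\mathsf{Fake}}[\text{number of pulls}].$$
This holds for $j=0$. If it holds at level $j$, then convexity gives
$$\mathrm{KL}(\mathsf{Mix}\|\mathsf{Real})\le(1-\alpha)\,\mathrm{KL}(\mathsf{Fake}\|\mathsf{Real})\le C_0\Delta^2B^{-j}\,\mathbb E_{\mathsf{Mix}}[\text{number of pulls}].$$
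At level $j+1$, convexity bounds $\mathrm{KL}(\mathsf{Fake}\|\mathsf{Real})$ by $\frac1B\sum_r\mathrm{KL}(P_0\|P_r)$. The chain rule completes the step. ∎

**Lemma C.2.** *There is $\mu\ge1$ with $\mu=O(\log(1/\alpha))$ such that every $\varphi$ valid at level $j$ satisfies*
$$\mathrm{KL}(\mathsf{Real}\|\mathsf{Mix})\le\mu\,\frac{\Delta^2}{B^j}\sum_{s\le u}\varphi(u-s)\Pr_{\mathsf{Real}}[\text{pull in round }s].$$

*Proof.* Stop the experiment when the likelihood ratio of $\mathsf{Real}$ to $\mathsf{Fake}$ leaves $[\frac12,2]$. The stopped ratio lies in $[\frac14,4]$. Let $H^2$ refer to the stopped experiment. Both its divergence $\mathrm{KL}(\mathsf{Real}\|\mathsf{Mix})\le\mathrm{KL}(\mathsf{Real}\|\mathsf{Fake})$ and the probability of stopping under $\mathsf{Real}$ are $O(H^2)$.

The ratio of $\mathsf{Real}$ to $\mathsf{Mix}$ is at least $\frac14$ at the stop and never exceeds $1/\alpha$. So continuing to round $u$ adds at most $\log(4/\alpha)$ times the stopping probability to the divergence.

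Finally, apply (5) to the stopped experiment. Each of its pulls is at most twice as likely under $\mathsf{Fake}$ as under $\mathsf{Real}$. ∎

Note that $\mu=O(\lambda^{3/2})=o(\log B)$. The next lemma says that going up one level either delays information or reduces it.

**Lemma C.3.** *Let $\varphi$ be valid at level $j$, and let $t\ge1$ be an integer with*
$$12\mu\,\frac{\Delta^2tB}{m}\,\max_{a<t}\varphi(a)\le1.\tag{6}$$
*Then $\varphi'(a)=48\mu\,\varphi(a-t)+\varphi(a)/8$ is valid at level $j+1$.*

*Proof.* Fix a level-$(j+1)$ box, an experiment and $u$. Let $R_r(s)$ be the likelihood ratio of $P_r$ to $P_0$ after round $s$. It changes only when strip $r$ is pulled, and then by a factor in $[\frac12,2]$. Define
$$S_r(s)=\frac{\Delta^2}{B^j}\sum_{s'\le s}\varphi(s-s')\,P_0[\text{pull in strip } r\text{ in round }s'].$$

For any stopped experiment, $\mathrm{KL}(P_r\|P_0)=\mathbb E_0[R_r\log R_r-R_r+1]$. The integrand is nonnegative, so for $z>1$,
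$$P_r[R_r\ge z]\le\frac{\mathrm{KL}(P_r\|P_0)}{\log z-1+1/z}.\tag{7}$$

Let $\sigma_r$ be the first round with $R_r>2$. Pulls up to round $\sigma_r$ are at most twice as likely under $P_r$ as under $P_0$. By the chain rule and Lemma C.2, the experiment stopped at $\min\{\sigma_r,s\}$ has divergence at most $2\mu S_r(s)$. By (7),
$$P_r[\sigma_r\le s]\le12\mu S_r(s).\tag{8}$$

Let $\tau_r=\sigma_r$ if $\sigma_r\le u-t$. Otherwise let $\tau_r$ be the first round with $R_r\ge\sqrt B$. Let $\tilde R_r=R_r(\min\{\tau_r,u\})$, so that $\tilde R_r\le2\sqrt B$. Let $I_r$ be the divergence $\mathrm{KL}(P_r\|P_0)$ of the experiment stopped at $\min\{\tau_r,u\}$.

In this experiment, pulls after $\sigma_r$ can occur only in the last $t$ rounds. A round meets the box with probability $B^{j+1}/m$. So the expected number of these pulls under $P_r$ is at most $P_r[\sigma_r\le u]\,tB^{j+1}/m$. Lemma C.2, (8) and (6) give
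$$I_r\le\mu\Big(2S_r(u)+12\mu S_r(u)\,\frac{\Delta^2tB}{m}\max_{a<t}\varphi(a)\Big)\le3\mu S_r(u).$$
By (7) and (8),
$$P_r[\tau_r\le u]\le12\mu S_r(u-t)+\frac{3\mu S_r(u)}{\frac12\log B-1}.$$

The likelihood ratio of $\mathsf{Real}$ to $\mathsf{Fake}$ is $R=\frac1B\sum_rR_r(u)$. Let $\tilde R=\frac1B\sum_r\tilde R_r$. Then
$$H^2(\mathsf{Real},\mathsf{Fake})=\mathbb E_0(\sqrt R-1)^2\le2\,\mathbb E_0|R-\tilde R|+2\,\mathbb E_0(\tilde R-1)^2.$$

For the first term, $\mathbb E_0|R_r(u)-\tilde R_r|\le2P_r[\tau_r\le u]$. For the second, the stopped ratios are $P_0$-martingales that never move in the same round, so they are uncorrelated. Also, $(z-1)^2\le2\max\{1,z\}(z\log z-z+1)$ gives $\mathbb E_0(\tilde R_r-1)^2\le4\sqrt B\,I_r$. Altogether,
$$H^2\le\frac1B\sum_r\Big[48\mu S_r(u-t)+\Big(\frac{12\mu}{\frac12\log B-1}+\frac{24\mu}{\sqrt B}\Big)S_r(u)\Big].$$
The coefficient of $S_r(u)$ is at most $\frac18$, because $\mu=o(\log B)$. This is (5) for $\varphi'$ at level $j+1$. ∎

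**Proof of Lemma 5.2.** Let $\eta=1/(12\mu BA)$ and $I=\lceil\sqrt D\rceil$. For $t\le T$, condition (6) holds whenever $\varphi\le\eta$ on $[0,t)$. It also holds for the function of Lemma C.1 with $t_0=\lfloor T\eta/C_0\rfloor$. Note that $\log(T/t_0)=O(\lambda^{7/4})$.

Suppose $\varphi$ is valid, $\varphi\le U$ everywhere, and (6) holds for $t$. We can apply Lemma C.3 repeatedly with this $t$, because the values on $[0,t)$ only decrease. After $s$ applications we obtain
$$\varphi_s(a)=\sum_{i=0}^s\binom si(48\mu)^i\,8^{i-s}\,\varphi(a-it).$$
This is at most $U(49\mu)^s$ everywhere. For $a<It$ only terms with $i<I$ contribute, so there it is at most $U(384\mu)^I4^{-s}$.

Choose $s=\lceil\log(U(384\mu)^I/\eta)\rceil$. Then $\varphi_s\le\eta$ on $[0,It)$, so we may continue with $t$ replaced by $\min\{It,T\}$ and $U$ by $U(49\mu)^s$. Call these $s$ applications a *block*.

Start with $U=C_0$ and $t=t_0$. The first block uses at most $D^{0.6}$ levels. Each later block uses at most $2+\log(49\mu)\le\lambda$ times as many levels as the previous one. Since $\log D=\lambda-O(\log\lambda)$, the first $Z=\lfloor\lambda/(4\log\lambda)\rfloor$ blocks use at most $2D^{0.6}e^{\lambda/4}\le D$ levels in total. By Lemma C.1, we may choose the starting level so that they end at level $D$.

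Since $\log I^Z=\Omega(\lambda^2/\log\lambda)$, we have $t_0I^Z\ge T$. So some function valid at level $D$ is at most $\eta$ on $[0,T)$.

Any bidding algorithm is an experiment on the whole grid, since the outcomes of bids that pull no cell can be simulated. By (5),
$$H^2\le\eta\,\Delta^2T/m=\frac1{12\mu B}=o(1).\qquad∎$$

**Proof of Theorem 5.1.** Let $N_{\mathrm{on}}$ be the number of pulls of on cells. To bound its expectation, we may assume that the algorithm never pulls in a column that has already appeared $2T/m$ times. This changes its behavior with probability at most $me^{-T/(3m)}=o(1)$.

*A fake grid.* Let $N_X$ be the number of pulls in a box $X$ of level $j<D$. Then $N_X\le2AB^j/\Delta^2$. Condition on the parent of $X$ being fake, and simulate everything outside $X$. This defines an experiment on $X$, and $X$ is real with probability $\alpha$.

The pointwise inequality $P\le2Q+2(\sqrt P-\sqrt Q)^2$ and Lemma C.1 give
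$$\mathbb E_{\mathsf{Real}}N_X\le(2+4C_0A)\,\mathbb E_{\mathsf{Fake}}N_X.$$
Hence, on a fake grid,
$$\mathbb E\big[N_X\mathbb 1[X\text{ is real and its parent is fake}]\big]\le\frac{\alpha}{1-\alpha}(2+4C_0A)\,\mathbb E N_X.$$

On a fake grid, every on cell lies in a real box with a fake parent. Summing over all boxes gives $\mathbb EN_{\mathrm{on}}\le2\alpha D(2+4C_0A)T$. For large $C_1$ this is at most $T/100$.

*A real grid.* Let $V$ be the sum, over all pulls, of $\mathbb 1[\text{win}](v_t-\beta_a)-\frac14$, where $a$ is the pulled row. It is a function of the observations. By (4), $V-\Delta N_{\mathrm{on}}$ is a martingale given the instance, so $\mathbb E|V-\Delta N_{\mathrm{on}}|\le\sqrt T$.

Clip $V$ to $[0,\Delta T]$ and compare its expectations on real and fake grids. By Lemma 5.2, on a real grid,
$$\mathbb EN_{\mathrm{on}}\le T/100+o(T)+2\sqrt T/\Delta\le T/50.$$

*The regret.* Utility equals surplus plus $(1-\nu)$ times payment. On a real grid, the algorithm's expected utility is therefore at most
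$$T/4+\Delta T/50+(1-\nu)\rho T.$$

The Lipschitz path of on cells has expected surplus $\frac14+\Delta$ per round and expected payment in $[\frac1{12},\frac9{32}]$. Mix it with the zero bid so that the expected payment is exactly $\rho=\frac1{16}$. The path then has weight at least $\frac29$. This mixture satisfies both constraints, and its total utility is at least
$$T/4+2\Delta T/9+(1-\nu)\rho T.$$

Averaged over real grids, the regret is at least $\Delta T/5\ge T^{2/3}e^{\lambda^{3/2}}$, so some fixed grid attains this bound. We did not use the algorithm's ROI constraint, and for $\nu=1$ we did not use its budget constraint. ∎
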